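# Unstable particles and the non-equilibrium c-theorem, conductance in quantum wires at arbitrary bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact formula for the mass dependence of the steady charge and energy currents of integrable quantum field theories in generalized hydrodynamics. For the $SU(3)_2$ homogeneous sine-Gordon model it shows that the conductance increases strictly at every temperature, and that the onset temperature of the unstable particle is unique and asymptotically proportional to the Breit-Wigner mass. It also proves the conjectured non-equilibrium c-theorem, at arbitrary bias, for this model and for the flow from the tricritical to the critical Ising model. The conjecture is false in general: in the scaling three-state Potts model the energy current exceeds its conformal value.

## I. Introduction

Integrable quantum field theories in 1+1 dimensions are among the few interacting systems whose transport can be computed non-perturbatively, which makes them natural models for quantum wires. Castro-Alvaredo and Fring [1,2] asked how an unstable particle would show up in such a wire. Solving the thermodynamic Bethe ansatz (TBA) numerically for the $SU(3)_2$ homogeneous sine-Gordon (HSG) model, they found a step in the conductance and a scaling law tying its position to the Breit-Wigner mass. They found similar steps for a free fermion with two defects. Their current is a difference of static densities. The steady current between two reservoirs has since been obtained from generalized hydrodynamics (GHD) [3,4], and the steps have been seen numerically in that setting as well [5].

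A related question concerns the energy current $J_E$ between reservoirs at temperatures $T_L>T_R$. In a conformal theory the ratio
$$\tilde c(T_L,T_R)=\frac{12\,J_E}{\pi\,(T_L^2-T_R^2)}\tag{1}$$
equals the central charge [6]. Castro-Alvaredo, Chen, Doyon and Hoogeveen [7] conjectured, using an earlier proposal for the steady state, that $\tilde c$ increases when both temperatures are multiplied by a common factor. Horváth [8] formulated this non-equilibrium c-theorem within GHD, together with the bound $\tilde c\le c_{UV}$. He supported it numerically for massless flows and the sinh-Gordon model and proposed it for integrable theories in general.

Whereas these works rest on numerical solutions, we treat both questions analytically. We take the GHD equations as the definition of the steady state and derive from them one identity, equation (14), which holds at any temperature and bias. It turns the observations of [1] into exact statements, proves the c-theorem in several models, and yields a unitary counterexample to it.

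## II. From particle masses to steady currents

We consider finitely many particle types with diagonal scattering, charges $q_i$, and energies and momenta
$$E_i(\theta)=a_ie^{\theta}+b_ie^{-\theta},\qquad p_i=E_i',\tag{2}$$
where $a_i,b_i\ge0$ and $a_i+b_i>0$. The mass is $m_i=2\sqrt{a_ib_i}$, so massless particles are included. Let $K$ be the matrix convolution with kernel $K_{ij}=(2\pi i)^{-1}(\ln S_{ij})'$. We assume that $K_{ij}(\theta)=K_{ji}(-\theta)$ is real, and that it is analytic and $O(e^{-|\mathrm{Re}\,\theta|})$ in a strip around the real axis.

Unless type labels are shown, an integral over $\theta$ includes the sum over types. We write $\langle f_1,f_2\rangle=\int f_1f_2\,d\theta$. Positive constants are denoted by $C$ and may change from line to line.

### A. The steady state

The reservoirs $\alpha=L,R$, with $\beta_\alpha=1/T_\alpha$, are described by the TBA equations [9]
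$$\varepsilon^\alpha=\beta_\alpha(E-\mu_\alpha q)-K\ln(1+e^{-\varepsilon^\alpha}),\qquad n^\alpha=\frac1{1+e^{\varepsilon^\alpha}}.\tag{3}$$
Let $\varrho$ be the spectral radius of the matrix $\int|K_{ij}|$. We assume that iterating (3) preserves a bound $n^\alpha\le\kappa$ with $\kappa\varrho<1$, locally uniformly in the parameters. For $\varrho<1$ one takes $\kappa=1$; our two examples with $\varrho=1$ are checked below. Then (3) is a contraction in a weighted supremum norm (see [10] for arguments of this type). Its solution is unique and smooth in the parameters, and $\varepsilon^\alpha-\beta_\alpha E$ is bounded.

For a filling $n\le\kappa$, the dressing of $f$ is defined by $f^{\rm dr}=f+K(nf^{\rm dr})$. We write $f^\alpha$ for the dressing with $n^\alpha$, and $K^\alpha=(1-Kn^\alpha)^{-1}K$. The Neumann series gives
$$\langle f_1,nf_2^{\rm dr}\rangle=\langle f_1^{\rm dr},nf_2\rangle,\qquad f^\alpha-f^{\rm dr}=K^\alpha\big((n^\alpha-n)f^{\rm dr}\big).\tag{4}$$

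The effective velocity is $v^{\rm eff}=p^{\rm dr}/E^{\rm dr}$, and $E^{\rm dr}>0$ in all models below. In the steady state, right-movers come from the left reservoir and left-movers from the right one [3,4]. With $w=p^{\rm dr}$ this means
$$n=n^L\ \text{ on }\Lambda_L=\{w>0\},\qquad n=n^R\ \text{ on }\Lambda_R=\{w<0\}.\tag{5}$$
Equivalently,
$$w=p+K\big(n^L\max(w,0)+n^R\min(w,0)\big).\tag{6}$$
This is again a contraction, so the steady state exists and is unique. The function $w-p$ is bounded, integrable and analytic, so the zeros of $w$ are isolated. We assume that $w$ changes sign finitely often, which is automatic for massive particles and will be verified for massless ones. The currents are
$$J_f=\frac1{2\pi}\langle f,nw\rangle,\tag{7}$$
where $f=q$ gives the electric current $I$ and $f=E$ gives $J_E$.

Let $h=f^{\rm dr}$, and let a tilde refer to a second state. Inserting $f=h-K(nh)$, $K(nw)=w-p$ and $K(\tilde n\tilde w)=\tilde w-\tilde p$, we find
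$$\langle f,\tilde n\tilde w\rangle-\langle f,nw\rangle=\langle h,(\tilde n-n)\tilde w\rangle+\langle nh,\tilde p-p\rangle.\tag{8}$$

As a first application, take a massive theory with $T_L=T_R=T$ and $\mu_L=-\mu_R=V/2$, and compare with equilibrium. There $\beta w=\varepsilon'$ and $I=0$, so (8) gives the conductance
$$G=\lim_{V\to0}\frac IV=\frac1{4\pi}\int d\theta\;|n'|\,(q^{\rm dr})^2 .\tag{9}$$
This is the Drude self-weight formula of Doyon and Spohn [11]. Here $|n'|=\beta n(1-n)E^{\rm dr}|v^{\rm eff}|$, and the expression used in [1] results when $|v^{\rm eff}|$ is replaced by 1.

### B. Lowering the masses

We now deform $E\to E-\lambda e$ at fixed $T_\alpha$ and $\mu_\alpha$. Here $e_i=\delta a_i\,e^\theta+\delta b_i\,e^{-\theta}$ with $0\le\delta a_i\le Ca_i$ and $0\le\delta b_i\le Cb_i$. The choice $e=E$ lowers the overall mass scale. A dot denotes $d/d\lambda$ at $\lambda=0$. With $g^\alpha=\beta_\alpha n^\alpha(1-n^\alpha)$, equation (3) gives
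$$\dot n^\alpha=g^\alpha e^\alpha,\qquad (n^\alpha)'=-g^\alpha p^\alpha.\tag{10}$$

Since $n$ jumps at the zeros of $w$, the differentiability of $J_f$ needs an argument. Put $z=nw$ and let the tilde refer to the value $\lambda$. The bracket in (6) is Lipschitz in $w$ with pointwise constant at most $\min(\kappa,Ce^{-E/C})$, and $\tilde n^\alpha-n^\alpha=O(\lambda e^{-E/C})$. Hence
$$|\tilde z-z|\le\kappa\,|K|\,|\tilde z-z|+|\lambda|\chi$$
with a fixed bounded integrable function $\chi$. It follows that $|\tilde w-w|\le|\lambda|(CE+\chi_1)$, with $\chi_1$ of the same kind. In particular $J_f$ is locally Lipschitz in $\lambda$.

On the set where $w$ and $\tilde w$ have opposite signs, $|\tilde w|\le|\tilde w-w|$. The indicator of this set tends to zero almost everywhere, so the set contributes $o(\lambda)$ to (8). Dominated convergence then gives
$$2\pi\dot J_f=\langle h,\dot n\,w\rangle-\langle nh,e'\rangle+\langle\dot f,nw\rangle,\tag{11}$$
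where $\dot n=\dot n^\alpha$ on $\Lambda_\alpha$, $\dot q=0$ and $\dot E=-e$.

We integrate the second term by parts; $nhe$ vanishes at both ends. Let $dn$ be the derivative of $n$ including its jumps. Differentiating the dressing equation shows that $h'$ is the dressing of $f'+K(h\,dn)$. By (4),
$$-\langle nh,e'\rangle=\langle h\,dn,e\rangle+\langle f'+K(h\,dn),ne^{\rm dr}\rangle=\langle h\,dn,e^{\rm dr}\rangle+\langle f',ne^{\rm dr}\rangle.\tag{12}$$
For $f=q$ the last term vanishes. For $f=E$ it equals $\langle e,nw\rangle$ and cancels the last term of (11).

Let $\Delta n=n^L-n^R$. At a sign change $\theta_*$ of $w$ the filling jumps by $\nu_*\Delta n$, where $\nu_*=+1$ if $w$ passes from negative to positive values and $\nu_*=-1$ otherwise. Using (10) we arrive at
$$2\pi\dot J_f=\sum_{\theta_*}\nu_*\,(\Delta n\,h\,e^{\rm dr})(\theta_*)+\sum_\alpha\int_{\Lambda_\alpha}d\theta\;g^\alpha h\,\big[w(e^\alpha-e^{\rm dr})-e^{\rm dr}(p^\alpha-w)\big].\tag{13}$$

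We apply the second identity of (4) to both differences. The function $n^L-n$ equals $\Delta n$ on $\Lambda_R$ and vanishes on $\Lambda_L$. Likewise $n^R-n$ equals $-\Delta n$ on $\Lambda_L$ and vanishes on $\Lambda_R$. Thus only pairs of particles moving in opposite directions contribute. Writing $\bar L=R$ and $\bar R=L$, we obtain our central formula
$$
\begin{aligned}
2\pi\dot J_f={}&\sum_{\theta_*}\nu_*\,(\Delta n\,h\,e^{\rm dr})(\theta_*)\\
&+\sum_\alpha\int_{\Lambda_\alpha}\!d\theta\int_{\Lambda_{\bar\alpha}}\!d\theta'\;(g^\alpha h)(\theta)\,K^\alpha(\theta,\theta')\,\Delta n(\theta')\,\Big[|w(\theta)|\,e^{\rm dr}(\theta')+e^{\rm dr}(\theta)\,|w(\theta')|\Big].
\end{aligned}\tag{14}
$$
The first term is the contribution of particles at rest, and is the only one present for free fermions. The second is due to the scattering of right-movers off left-movers.

### C. Positivity

Suppose that each entry of $K$ is either zero or strictly positive, that $K$ is nonzero and irreducible, and that some $a_i$ and some $b_j$ are nonzero. Let $q\ge0$, $q\neq0$ and $e\ne0$. Let the bias satisfy $T_L\ge T_R$ and $\mu_L/T_L\ge\mu_R/T_R$, with at least one strict inequality.

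The Neumann series shows that $K^\alpha$, $h$ and $e^{\rm dr}$ are strictly positive. The iteration of (3) is order preserving, so $\Delta n\geq0$, and irreducibility makes this strict. Both $\Lambda_L$ and $\Lambda_R$ are nonempty. The double integral in (14) is therefore positive, and it remains to control the signs $\nu_*$.

Call a function $F$ *ordered* if there are no $\theta<\theta'$ with $F(\theta)>0>F(\theta')$. Equivalently, $F\le0$ to the left and $F\ge0$ to the right of some $\theta_0\in[-\infty,\infty]$. The property is preserved by multiplication with nonnegative functions and by pointwise limits. If every $w_i$ is ordered, all $\nu_*$ equal $+1$.

We use the classical variation-diminishing argument [12]. Let $k>0$ be log-concave and $F$ ordered, with $\theta_0$ finite. The ratio $k(\theta-\theta')/k(\theta-\theta_0)$ is nondecreasing in $\theta$ for $\theta'>\theta_0$ and nonincreasing for $\theta'<\theta_0$. Hence $(k*F)(\theta)/k(\theta-\theta_0)$ is nondecreasing, and $k*F$ is ordered. This conclusion is trivial for infinite $\theta_0$.

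If in addition $|k'/k|\le1$, then $(ae^\theta-be^{-\theta})/k(\theta-\theta_0)$ is also nondecreasing for $a,b\ge0$. Therefore $k*F+ae^\theta-be^{-\theta}$ is ordered. For $\theta_0=\pm\infty$ the same argument applies with $e^{\pm\theta}$ in place of $k(\theta-\theta_0)$.

If each row of $K$ has a single nonzero entry $k$ of this kind, the iteration $w\mapsto p+K(nw)$, started at $p$, produces only ordered functions. We have shown the following.

*Under the assumptions of this subsection,*
$$\dot I>0,\qquad\dot J_E>0\tag{15}$$
*whenever all $w_i$ are ordered. This is the case at every temperature and bias if each row of $K$ has a single nonzero entry $k$, which is log-concave with $|k'/k|\le1$.*

By dimensional analysis, lowering the mass scale is equivalent to raising all temperatures and chemical potentials. Thus
$$s^{-1}I(sT_\alpha,s\mu_\alpha)\quad\text{and}\quad\tilde c(sT_L,sT_R)\quad\text{increase strictly with } s.\tag{16}$$

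The strict inequality survives in linear response. As $V\to0$, the integrand of the double integral in (14), divided by $V$, has a positive limit almost everywhere, because $\Delta n/V\to\beta n(1-n)q^{\rm dr}$. Integrating over $\lambda$ and applying Fatou's lemma shows that $G$ increases strictly when any $a_i$ or $b_i$ is lowered.

For these kernels we may also apply the ordering argument to $p-\xi E$ with $|\xi|<1$. It shows that $v^{\rm eff}$ is nondecreasing in $\theta$ for every filling. For the $SU(3)_2$ model this was assumed and checked numerically in [5]. A different sufficient condition was given in [13].

## III. The $SU(3)_2$ homogeneous sine-Gordon model

The model has two stable particles $\pm$ with masses $m_\pm$ and scattering matrix [14]
$$S_{\pm\pm}=-1,\qquad S_{\pm\mp}(\theta)=\pm\tanh\tfrac12\big(\theta\pm\sigma-\tfrac{i\pi}2\big).\tag{17}$$
We take $\sigma\ge0$ and put $M_0=\sqrt{m_+m_-}\,e^{\sigma/2}$. Shifting the rapidities of the two types separately removes $\sigma$ from the kernel and leaves the currents unchanged. We obtain
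$$K_{\pm\mp}=k=\frac1{2\pi\cosh\theta},\qquad a_-=b_+=\frac{M_0}2,\qquad a_+=\frac{m_+^2}{2M_0},\qquad b_-=\frac{m_-^2}{2M_0}.\tag{18}$$
The Breit-Wigner mass $M$ of the unstable particle is given by [1]
$$2M^2=\sqrt{(m_+^2+m_-^2)^2+4m_+^2m_-^2\sinh^2\sigma}+m_+^2+m_-^2,\tag{19}$$
so that $M/M_0\to1/\sqrt2$ as $\sigma\to\infty$.

Here $\varrho=1/2$, and $k$ is log-concave with $|k'/k|<1$. Thus (15) and (16) hold for all masses, all $\sigma$ and all nonnegative charges that are not both zero. In particular,
$$T_1<T_2\quad\Longrightarrow\quad G(T_1)<G(T_2).\tag{20}$$

### A. The plateaux

To locate the step we need the levels between which it occurs. In this subsection the charges are arbitrary real numbers, $h=q^{\rm dr}$, and we set $T=1$.

In equilibrium $n'=-n(1-n)w$. As $w_i$ is ordered, $n_i$ is unimodal and $\int|n_i'|=2\max n_i$. Let $L=\ln(1+e^{-\varepsilon})$, and let $\tau$ be the golden ratio. For $E=0$, equation (3) has the constant solution $e^{-\varepsilon}=\tau$, with $n_*=1/\tau$ and $L_*=2\ln\tau$. Comparison with it gives $e^{-\varepsilon}\le\tau e^{-E}$ and $n\le n_*$. Also $|h|\le2\max|q_i|$. It follows that $G$ vanishes in the low-temperature limit.

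Consider first $m_\pm\ll T\ll M_0$. We have $k(\theta)\le e^\theta/\pi$ and $n_+\le L_+\le\tau\exp(-M_0e^{-\theta}/2)$. Therefore
$$k*L_+\le Ce^\theta/M_0,\qquad|h_--q_-|\le Ce^\theta/M_0 .$$
For large $M_0$ the first bound gives $0\le\varepsilon_-\le E_-$, and so $\max n_-=\frac12+O(m_-)$. Integrating by parts on either side of the maximum,
$$\int|n_-'|\,e^\theta d\theta\le2\sup(n_-e^\theta)+\int n_-e^\theta d\theta\le C/M_0 .$$
The type $+$ is treated in the same way. Restoring $T$, we obtain from (9)
$$G=G_0+O\!\left(\frac{m_++m_-}T+\frac{T^2}{M_0^2}\right),\qquad G_0=\frac{q_+^2+q_-^2}{4\pi}.\tag{21}$$

In the high-temperature limit $E\to0$ pointwise. The function $d=L_*-L$ obeys $0\le d\le\min(L_*,E)+Kd$, so $d\to0$. Let $Y=nh$. The Neumann series then gives, pointwise and boundedly,
$$n\to n_*,\qquad Y\to Y_*=\begin{pmatrix}\tau&-1/2\\-1/2&\tau\end{pmatrix}^{-1}q,\qquad nw=(1-nK)^{-1}(np)\to0 .$$
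Consequently $n'\to0$ and $Y'=(1-nK)^{-1}(hn')\to0$ in the same sense.

We now use $n'h^2=Y'h-Yh'$ and $h=q+KY$, in analogy with the usual dilogarithm computation [9]. The terms with both rapidities positive cancel by the symmetry of $K$, leaving
$$-\int_0^\infty n'h^2d\theta=q\cdot Y(0)+\int_0^\infty\!d\theta\int_{-\infty}^0\!d\theta'\,K(\theta-\theta')\big[Y(\theta)Y'(\theta')-Y'(\theta)Y(\theta')\big].\tag{22}$$
The kernel is integrable on the quadrant, so the double integral tends to zero. By unimodality, replacing $-n_i'$ by $|n_i'|$ on the left costs at most $C(n_*-n_i(0))\to0$. The negative half-line gives the same limit. Hence $G\to q\cdot Y_*/2\pi$, that is,
$$G_\infty=\frac1{2\pi}\left[\frac{(q_++q_-)^2}{\sqrt5}+(\sqrt5-2)(q_+-q_-)^2\right].\tag{23}$$

For unit charges, $G_0=1/2\pi$ and $G_\infty=2/(\sqrt5\,\pi)$, which are the values found in [1]. For $q_+=-q_-=1$, however, $G_\infty=2(\sqrt5-2)/\pi<G_0$. The unstable particle then *lowers* the conductance, so the sign condition on the charges in (20) cannot be dropped.

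### B. The onset of the unstable particle

Let the charges again be nonnegative, so that $G_0<G_\infty$. Fix $m_\pm$ and write $G(t,\sigma)$ with $t=T/M_0$. The scaling law of [1] states that the onset depends on $t$ alone. By (18), increasing $\sigma$ at fixed $t$ leaves $a_-/T$ and $b_+/T$ unchanged and lowers $a_+/T$ and $b_-/T$. The exact statement is therefore an inequality:
$$G(t,\sigma_1)<G(t,\sigma_2)<G_\infty\qquad\text{for }\sigma_1<\sigma_2.\tag{24}$$
The limit $\mathcal G(t)=\lim_{\sigma\to\infty}G(t,\sigma)$ thus exists. It is the supremum of $G$ over $a_+,b_->0$, and so does not depend on $m_+/m_-$. It is nondecreasing, with $\mathcal G(t)=G_0+O(t^2)$ for small $t$ by (21), and $\mathcal G(\infty)=G_\infty$.

Choose any level $\gamma$ between $G_0$ and $G_\infty$. Since $G$ rises continuously and strictly from $0$ to $G_\infty$, there is exactly one temperature $T_C(\sigma)$ with $G=\gamma$. By (24), $T_C/M_0$ decreases strictly with $\sigma$. Its limit is $t_\gamma=\inf\{t:\mathcal G(t)>\gamma\}$, which is finite and positive. With (19) we conclude that
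$$\lim_{\sigma\to\infty}\frac{T_C}M=\sqrt2\;t_\gamma,\qquad\text{and}\qquad M_0<\frac{T_C}{t_\gamma}\ \text{ for every }\sigma.\tag{25}$$
The constant $t_\gamma$ depends only on $\gamma$ and the charges. A measured onset therefore bounds the scale $M_0$ from above, and it determines the mass of a heavy unstable particle with asymptotically vanishing relative error.

## IV. The non-equilibrium c-theorem

In this section $\mu_L=\mu_R=0$ and $T_L>T_R$.

### A. The tricritical Ising flow and the sinh-Gordon model

Setting $a_+=b_-=0$ in (18) gives Zamolodchikov's TBA system for the flow from the tricritical to the critical Ising model [15], the main example of [8]. Section II covers massless particles. Hence (16) proves the c-theorem for this flow at every ratio $T_L/T_R$.

The sinh-Gordon model with coupling $0<B<2$ has one particle and the kernel
$$k(\theta)=\frac2\pi\,\frac{\sin(\pi B/2)\cosh\theta}{\cosh2\theta-\cos\pi B}.\tag{26}$$
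Here $\varrho=1$, and the iteration of (3) preserves $n^\alpha\le e^{-\beta_\alpha m}<1$. With $X=\cosh2\theta$ and $D=\cos\pi B$,
$$(\ln k)''=\frac{2\,[(1+2D)X^2-2X+D^2-2]}{(1+X)(X-D)^2}.$$
This is negative for $D\le-1/2$. Since $k'/k\to\mp1$ as $\theta\to\pm\infty$, we then also have $|k'/k|\le1$. The c-theorem therefore holds at arbitrary bias for $2/3\le B\le4/3$.

At small bias log-concavity is not needed. Suppose that $a_i=b_i$ and that the nonzero entries of $K$ are positive, even and decreasing in $|\theta|$. This covers the sinh-Gordon model at every coupling, and every simply laced level-two HSG model of rank at least two with vanishing resonance parameters.

Such a $K$ preserves the class of odd functions that are nonnegative for $\theta>0$. In equilibrium, $w_i$ is therefore odd with $w_i\ge m_i\sinh\theta$ for $\theta>0$, and has a single simple zero. A small bias changes $w$ and $w'$ by uniformly small amounts, so $w_i$ stays ordered. Hence (16) holds on any compact range of temperatures once the bias is small enough.

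### B. The three-state Potts model

The $SU(2)_3$ HSG model is the scaling three-state Potts model. It is unitary, has $c_{UV}=4/5$, and contains a particle and its antiparticle of mass $m$. In our states the two have equal fillings. Currents and pressures are thus twice those of a single particle type with kernel [9]
$$K(\theta)=-\frac{2\sqrt3}\pi\,\frac{\cosh\theta}{1+2\cosh2\theta}.\tag{27}$$
Here $\varrho=1$. Since $K<0$ we have $\varepsilon^\alpha\ge\beta_\alpha E$, so $\kappa=1/2$ is admissible.

Let $A$ be the convolution with $3/(4\pi\cosh\frac{3\theta}2)$. Its Fourier transform is $1/(2\cosh\frac{\pi\omega}3)$, its norm is $1/2$, and it fixes $e^{\pm\theta}$. Moreover $K=-(1-A)^{-1}A$. For any linear combination $f$ of $e^{\pm\theta}$, the dressing equation becomes
$$f^{\rm dr}=A\big((1-n)f^{\rm dr}\big),\tag{28}$$
and the iteration of (28) started at $f$ converges uniformly.

Let $u$ and $v$ be the dressings of $u_0=me^\theta/2$ and $v_0=me^{-\theta}/2$. By (28) they are positive, and then $K<0$ gives $u\le u_0$ and $v\le v_0$. As the kernel of $A$ is log-concave, $w=u-v$ is ordered and changes sign exactly once.

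The dressed kernel is now negative. Indeed, $-K^\alpha=(1-A(1-n^\alpha))^{-1}A$ is pointwise at least $(1-A/2)^{-1}A$. Computing the latter by Fourier transformation,
$$-K^\alpha(\theta,\theta')\ge\frac{3\sinh[(3-\eta)(\theta-\theta')]}{2\pi\sin(\pi\eta/3)\sinh[3(\theta-\theta')]}\ge\frac{e^{-\eta|\theta-\theta'|}}C,\qquad\eta=\frac3\pi\arccos\frac14<\frac32 .\tag{29}$$

We fix $T_L=1>T_R$, let $m\to0$, and use (14) with $f=e=E$, so that $h=e^{\rm dr}=u+v$. Integrating over the intermediate Gibbs states gives
$$\Delta n=\int_{\beta_L}^{\beta_R}d\beta\;n(1-n)E^{\rm dr},\qquad\text{hence}\qquad0<\Delta n\le CEe^{-E}.$$
At the zero $\theta_*$ we have $h=2u=2v\le me^{-|\theta_*|}$, while $E\le me^{|\theta_*|}$. The first term of (14) is therefore at most $Cm^3$.

The integrand of the double integral is negative everywhere. We keep only $\alpha=L$ and the two windows $3\le u_0(\theta)\le4$ and $3\le v_0(\theta')\le4$, whose lengths do not depend on $m$. For each filling involved, $u_0-u$ and $v_0-v$ are at most $\sup Ee^{-E}<1$. For $m\le1$ it follows that $w>1$ on the first window, $w<-1$ on the second, and $h>1$ on both.

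On the windows, $0\le\varepsilon\le\beta E+\ln2$ is bounded, so $g^L$ and $\Delta n$ are at least $1/C$. Finally, $|\theta-\theta'|\le2\ln(8/m)$. By (29), and because $2\eta<3$,
$$2\pi\dot J_E\le Cm^3-\frac{m^{2\eta}}C<0\qquad\text{for all sufficiently small }m.\tag{30}$$

It remains to find the limit of $\tilde c$. By (4),
$$2\pi J_E=\langle u_0,nu\rangle-\langle v_0,nv\rangle .$$
By (8), with $u_0$ in place of both $f$ and $p$, replacing $n$ by $n^L$ in the first term changes it by $\int_{\Lambda_R}\Delta n\,u\,u^L$. On $\Lambda_R$ we have $uu^L\le v_0u_0=m^2/4$, so the change is $O(m^2)$. Likewise $n$ may be replaced by $n^R$ in the second term.

The reservoir pressures are $P_\alpha=\langle p,n^\alpha p^\alpha\rangle/2\pi$. By parity,
$$\langle u_0,n^\alpha u^\alpha\rangle=\langle v_0,n^\alpha v^\alpha\rangle=\pi P_\alpha+\langle u_0,n^\alpha v^\alpha\rangle,$$
and the last term is $O(m^2|\ln m|)$. Hence $J_E=\frac12(P_L-P_R)+o(1)$. For the full model it is known that $P_\alpha\to\frac\pi6\cdot\frac45\,T_\alpha^2$ [9], so $\tilde c\to4/5$. Combining this with (30) gives the following result.

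*In the scaling three-state Potts model, for every pair $T_L>T_R$ and all sufficiently large $s$,*
$$\frac d{ds}\,\tilde c(sT_L,sT_R)<0,\qquad\tilde c(sT_L,sT_R)>c_{UV}=\frac45 .\tag{31}$$

Both the monotonicity and the upper bound proposed in [8] thus fail in a unitary integrable theory.

## V. Free fermion with a double defect

We finally ask whether impurity resonances share the property (20). We use the defect $\bar\psi(g_1+g_2\gamma^0)\psi$ of [1] with $g_2^2=4+g_1^2$ and $g_1\ne0$. The single-defect amplitudes $\mathcal R,\mathcal T$ and the transmission amplitude $\hat{\mathcal T}$ of two defects at distance $y/m$, as given there, then satisfy
$$\mathcal R=\frac{g_2-g_1\cosh\theta}{g_1-g_2\cosh\theta},\qquad|\mathcal T|^2=1-\mathcal R^2,\qquad\hat{\mathcal T}=\frac{\mathcal T^2}{1-\mathcal R^2e^{2iy\sinh\theta}} .$$
For one particle type of unit charge, with $r=m/T$ and $x=r\sinh\theta$,
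$$G=\frac1{2\pi}\int_0^\infty dx\;\frac{\tanh\theta\;|\hat{\mathcal T}|^2}{1+\cosh\sqrt{x^2+r^2}} .$$

Let $r\to0$ at fixed $\zeta=y/r$. Then $\mathcal R^2\to\rho=g_1^2/g_2^2<1$, and the velocity $\tanh\theta$, which is absent in [1], tends to 1. Since $|\hat{\mathcal T}|\le1$, we may take the limit under the integral and expand in a Fourier series. Using $\int_0^\infty\cos(\omega x)\,dx/(1+\cosh x)=\pi\omega/\sinh\pi\omega$, we find
$$G\to\frac1{2\pi}\,\frac{1-\rho}{1+\rho}\left[1+2\sum_{j\ge1}\rho^j\,\frac{2\pi j\zeta}{\sinh2\pi j\zeta}\right].\tag{32}$$
This is the familiar thermal smearing of Fabry-Pérot fringes. Each term of the sum decreases strictly in $\zeta\propto T$, so the conductance steps *down* from $1/2\pi$ to $(1-\rho)/(2\pi(1+\rho))$.

The examples of [1] step up. The direction of a resonance step therefore depends on the defect couplings, whereas by (20) no choice of masses or resonance parameter produces a downward step in the $SU(3)_2$ model with nonnegative charges.

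## VI. Conclusions

We expressed the mass dependence of the steady GHD currents through particles at rest and through the dressed scattering of right-movers off left-movers. For the $SU(3)_2$ model with nonnegative charges both contributions are positive. This gives monotone currents at any bias, a unique onset temperature, and the precise form (24), (25) of its relation to the Breit-Wigner mass. The same formula proves the non-equilibrium c-theorem for the tricritical Ising flow and for the sinh-Gordon model with $2/3\le B\le4/3$, and disproves it for the three-state Potts model.

Our monotonicity refers to a common rescaling of the two reservoirs; we have not considered varying their temperatures separately. We have no closed form for $\mathcal G$. The remaining sinh-Gordon couplings at large bias are open, as are the higher massless flows and the staircase model, whose effective velocities need not be increasing [8,16].
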